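\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\rankan}{\rank_{\mathrm{an}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}

\title[Root numbers and average rank of quadratic twists]{Root numbers and average rank of quadratic twists with a rational point of almost minimal height}
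\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be any elliptic curve over $\Q$. We study the positive quadratic twists $E_d$ having a nontorsion rational point of canonical height at most $(1/8+\alpha)\log d$. For $\alpha\le1/32$, we show that their root numbers have a mean value $W(E)$, which is an explicit product of local factors and need not vanish. It follows that their average analytic rank is at least $(3+W(E))/2$, which is its expected value. For $\alpha\le1/8$, we show that the average analytic rank exceeds one, unless every positive twist of $E$ has root number $-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $A$ and $B$ be integers with $4A^3+27B^2\ne0$. We consider the elliptic curve $E:y^2=x^3+Ax+B$, of conductor $N_E$, and its quadratic twists
\[ E_d: dy^2=x^3+Ax+B. \]
We denote the analytic rank of $E_d$ by $\rankan(E_d)$ and its root number by $\omega(E_d)$.

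Goldfeld \cite{Gol} conjectured that $\rankan(E_d)$ has mean value $1/2$ over all twists. Smith \cite{Smi} has proved that the $2^\infty$-Selmer coranks $0$ and $1$ each occur with density $1/2$, and proofs of the analytic statements have been announced in \cite{OAI}. These results say nothing about subfamilies of density zero, such as the following one.

Following Le Boudec \cite{LB16}, let $\log\eta_d$ be the least canonical height of a nontorsion point of $E_d(\Q)$, with $\eta_d=\infty$ if there is no such point. One always has $\eta_d\gg d^{1/8}$. For $\alpha>0$, we set
\[ \cD(\alpha;X)=\{1\le d\le X: d\text{ square-free},\ \eta_d\le d^{1/8+\alpha}\}, \]
and
\[ \AR(\alpha;X)=\frac1{\#\cD(\alpha;X)}\sum_{d\in\cD(\alpha;X)}\rankan(E_d). \]
By Kolyvagin's theorem and modularity \cite{Kol,BCDT}, each of these twists has positive analytic rank. Hence
\begin{equation}\label{eq:minimal}
\rankan(E_d)\ge\frac{3+\omega(E_d)}2\qquad(d\in\cD(\alpha;X)),
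\end{equation}
with equality unless $\rankan(E_d)\ge3$.

Le Boudec \cite{LB18} proved that the average analytic rank exceeds one when the twists are ordered by $\eta_d$, and conjectured that it tends to $3/2$ in that ordering. The quantity $\AR(\alpha;X)$ was studied by Petit \cite{Pe2}, whose main theorem asserts that $\liminf\AR(\alpha;X)>1$ when $\alpha<1/120$ and $x^3+Ax+B$ is irreducible. We remove the irreducibility assumption, enlarge the range to $\alpha\le1/8$, and obtain the expected constant for $\alpha\le1/32$.

This constant is not $3/2$ in general. We represent each class of $\Q_p^\times/\Q_p^{\times2}$ by an element $c$ of valuation $0$ or $1$, and put
\[ m_p(c)=\int_{E_c(\Q_p)}\left|\frac{\mathrm dx}y\right|_p,\qquad \varepsilon_p(c)=(c,-1)_p\,\omega_p(E_c), \]
where $(\cdot,\cdot)_p$ is the Hilbert symbol and $\omega_p$ is the local root number. We define
\begin{equation}\label{eq:W}
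W(E)=-\prod_{p\mid N_E}W_p,\qquad W_p=\frac{\sum_c\varepsilon_p(c)m_p(c)}{\sum_cm_p(c)}.
\end{equation}
Finally, let $r\in\{2,3,4\}$ be the number of irreducible factors over $\Q$ of the quartic form
\[ Q(x,z)=z(x^3+Axz^2+Bz^3). \]

\begin{theorem}\label{thm:main}
Let $E$ be any elliptic curve over $\Q$. For $\alpha\in(0,1/32]$, one has
\[ \liminf_{X\to\infty}\AR(\alpha;X)\ge\frac{3+W(E)}2. \]
For $\alpha\in[1/32,1/8]$, one has
\[ \liminf_{X\to\infty}\AR(\alpha;X)\ge1+\frac{1+W(E)}{1+W(E)+(1-W(E))(32\alpha)^r}. \]
Both lower bounds are greater than one, unless $\omega(E_d)=-1$ for every $d>0$.
\end{theorem}

We deduce this from a result on the distribution of root numbers. For $\nu\in\{-1,1\}$, write
\[ \cD_\nu(\alpha;X)=\{d\in\cD(\alpha;X):\omega(E_d)=\nu\},\qquad\delta_\nu=\frac{1+\nu W(E)}2. \]

\begin{theorem}\label{thm:signs}
There is a constant $c_E>0$ such that, for $\alpha\in(0,1/8]$ and $\nu\in\{-1,1\}$,
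\[ \#\cD_\nu(\alpha;X)\le(\delta_\nu c_E\alpha^r+o(1))X^{1/2}(\log X)^r, \]
with equality if $\alpha\le1/32$. In particular, for $\alpha\le1/32$ the mean value of $\omega(E_d)$ on $\cD(\alpha;X)$ tends to $W(E)$.
\end{theorem}

By \eqref{eq:minimal}, the first bound of Theorem~\ref{thm:main} is therefore the exact limit of $\AR(\alpha;X)$, provided that twists of analytic rank at least three contribute negligibly, as one expects. Here are some examples, which are verified in Section~\ref{sec:examples}.
\[
\begin{array}{l|ccc}
E&W(E)&\delta_1&(3+W(E))/2\\\hline
y^2=x^3+Ax&0&1/2&3/2\\
X_0(11)&8/17&25/34&59/34\\
X_1(11)&-2/7&5/14&19/14\\
y^2=x^3-91x+182&1&1&2\\
y^2=x^3-91x-182&-1&0&1
\end{array}
\]
Biased root numbers are known to occur in other families of twists, by work of Rohrlich \cite{Roh}, Rizzo \cite{Riz} and Helfgott \cite{Hel}. Curves such as the last two are also known (see \cite{DD09,CKD}), and we claim no novelty for these two examples.

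Our results correct the arXiv versions of \cite{Pe1,Pe2} on two points, and we use no result from these articles. First, the proof in \cite{Pe2} rests on \cite[Theorem~1]{Pe1}, which gives $X^{1/2}(\log X)^{r-1}$ as the order of $\#\cD(\alpha;X)$. Theorem~\ref{thm:signs} shows that a factor $\log X$ is missing. Thus the $O(X^{1/2}\log X)$ twists constructed in \cite{Pe2} have density zero in $\cD(\alpha;X)$. Second, it is claimed in \cite{Pe2} that both root numbers always occur. This fails for the last two curves in the table, whose cubics are irreducible. For the last one we expect $\AR(\alpha;X)\to1$, so the exception in Theorem~\ref{thm:main} should be unavoidable.

By the $p$-Parity Theorem \cite[Theorem~1.4]{DD10}, the inequality \eqref{eq:minimal} also holds for Selmer coranks. The proof of Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
For every prime $p$, Theorem~\ref{thm:main} holds with $\rankan(E_d)$ replaced by the corank of the $p^\infty$-Selmer group of $E_d$. Under the Parity Conjecture, it also holds with $\rank E_d(\Q)$.
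\end{corollary}

We do not prove any upper bound for the average rank. The exact proportion of each root number remains open for $1/32<\alpha\le1/8$, and we do not treat $\alpha>1/8$. The threshold $1/8$ corresponds to the one in Hooley's theorem \cite{Hoo} on the Pell equation. We show in Section~\ref{sec:examples} that the upper bound of Theorem~\ref{thm:signs} can fail, even in order of magnitude, for every $\alpha>1/8$.

\subsection*{Organisation of the paper}
In Section~\ref{sec:proof}, we reduce both theorems to three propositions on first and second moments, in the spirit of \cite{LB18,Pe2}. Section~\ref{sec:second} treats the second moment by Salberger's global determinant method \cite{Sal}, with a gain from the size of the coefficients of the kind found by Walsh \cite{Wal}. Section~\ref{sec:sieve} treats the first moment by a square-free sieve, as in \cite{GM,Gre}, carried out over a family of lattices. Section~\ref{sec:examples} contains the examples.

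\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:signs}}\label{sec:proof}

Implied constants may depend on $A$, $B$, $\alpha$ and the parameter $\tau$ introduced below. We write $|\cdot|$ for the Euclidean norm and set $\Delta=2(4A^3+27B^2)$. An integer vector is called primitive if its coordinates are coprime.

Let $\x=(x,z)\in\Z^2$ be primitive with $Q(\x)>0$. We write
\[ Q(\x)=d(\x)t(\x)^2, \]
with $d(\x)$ square-free and $t(\x)\ge1$. Then $P(\x)=(x/z,t(\x)/z^2)$ lies in $E_{d(\x)}(\Q)$. Every pair $\pm P$ of points of $E_d(\Q)\setminus E_d[2]$ comes from exactly two vectors $\pm\x$. We normalise the canonical height as in \cite{LB16,Pe2}, so that \cite[Lemma~3]{LB16}
\begin{equation}\label{eq:height}
\hat h(P(\x))=\tfrac12\log|\x|+O(1).
\end{equation}
We call $\x_1$ and $\x_2$ \emph{equivalent} if $d(\x_1)=d(\x_2)=d$ and $P(\x_2)\in\pm P(\x_1)+E_d(\Q)[2]$. If $P(\x)$ is not torsion, the class of $\x$ has exactly $n_E=2\#E(\Q)[2]$ elements, and they all give the same canonical height.

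Let $S_\nu(\alpha;X)$ be the number of primitive $\x$ with $Q(\x)>0$ and
\[ d(\x)\le X,\qquad\omega(E_{d(\x)})=\nu,\qquad\hat h(P(\x))\le(1/8+\alpha)\log d(\x). \]
We put $H_t=X^{1/4}t^{1/2}$ and, for $K\ge2$,
\[ \cR=\{\y\in\R^2:0<Q(\y)\le1\},\qquad\cR_K=\{\y\in\cR:Q(\y)\ge1/K,\ |\y|\le K\}. \]
The condition $d(\x)\le X$ means that $\x\in H_{t(\x)}\cR$. The region $\cR$ has finite area, since $Q$ has no repeated factor. Let $\cN_\nu(\tau,K;X)$ be the set of primitive $\x$ with $Q(\x)>0$ and
\[ t(\x)\le X^\tau,\qquad\x\in H_{t(\x)}\cR_K,\qquad\omega(E_{d(\x)})=\nu. \]

The following estimate is proved in Section~\ref{sec:second}.

\begin{proposition}\label{prop:second}
Fix $\tau\in(0,1/8)$ and $K\ge2$. The number of pairs of inequivalent $\x_1,\x_2\in\cN_\nu(\tau,K;X)$ with $d(\x_1)=d(\x_2)$ is $o(X^{1/2})$.
\end{proposition}

The next two are proved in Section~\ref{sec:sieve}. They involve a constant $\mathfrak S>0$, defined in \eqref{eq:S}.

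\begin{proposition}\label{prop:lower}
Fix $\tau\in(0,1/8)$ and $K\ge2$. Then
\[ \#\cN_\nu(\tau,K;X)\ge\bigl(\delta_\nu\mathfrak S\vol(\cR_K)\tau^r+o(1)\bigr)X^{1/2}(\log X)^r. \]
\end{proposition}

\begin{proposition}\label{prop:upper}
Fix $\alpha\in(0,1/8]$. Then
\[ S_\nu(\alpha;X)\le\bigl(\delta_\nu\mathfrak S\vol(\cR)(4\alpha)^r+o(1)\bigr)X^{1/2}(\log X)^r. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Set $c_E=4^r\mathfrak S\vol(\cR)/n_E$. Since $n_E\#\cD_\nu(\alpha;X)\le S_\nu(\alpha;X)$, the upper bound follows from Proposition~\ref{prop:upper}.

Now let $\alpha\le1/32$ and $0<\tau<4\alpha$. For $\x\in\cN_\nu(\tau,K;X)$ we have $X/K\le d(\x)\le X$, and \eqref{eq:height} gives
\[ \hat h(P(\x))=\tfrac18\log X+\tfrac14\log t(\x)+O_K(1). \]
For large $X$, this is positive and at most $(1/8+\alpha)\log d(\x)$, so $d(\x)\in\cD_\nu(\alpha;X)$. By Proposition~\ref{prop:second}, after discarding $o(X^{1/2})$ vectors, each value of $d$ arises at most $n_E$ times. Hence
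\[ n_E\#\cD_\nu(\alpha;X)\ge\#\cN_\nu(\tau,K;X)+o(X^{1/2}). \]
We apply Proposition~\ref{prop:lower}, and then let $K\to\infty$ and $\tau\to4\alpha$.
\end{proof}

Suppose that $p\nmid N_E$. The unitary local representation attached to $E_d$ is then $\chi\psi\oplus\chi\psi^{-1}$, with $\psi$ unramified and $\chi=(d,\cdot)_p$. Its root number is $\chi(-1)$, so $\varepsilon_p(d)=1$. The archimedean root number is $-1$, and the product formula for the Hilbert symbol yields the standard identity
\begin{equation}\label{eq:root}
\omega(E_d)=-\operatorname{sgn}(d)\prod_{p\mid N_E}\varepsilon_p(d).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:minimal}, we have
\[ \AR(\alpha;X)\ge1+\frac{\#\cD_1(\alpha;X)}{\#\cD_1(\alpha;X)+\#\cD_{-1}(\alpha;X)}. \]
The first bound follows at once from Theorem~\ref{thm:signs}. For the second, we use the inclusion $\cD_1(1/32;X)\subset\cD_1(\alpha;X)$ and the upper bound for $\#\cD_{-1}(\alpha;X)$. Both bounds exceed one if $W(E)\ne-1$. All the weights $m_p(c)$ are positive, so $W(E)=-1$ forces $\prod_{p\mid N_E}\varepsilon_p(c_p)=1$ for every tuple $(c_p)$. By \eqref{eq:root}, we then have $\omega(E_d)=-1$ for all $d>0$.
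\end{proof}

We end this section by introducing the lattices used in the rest of the paper. Such lattices appear in the work of Greaves \cite{Gre} and of Rubin and Silverberg \cite{RS}. For $t\ge1$, let
\[ \cL_t=\{\Z\mathbf a+t^2\Z^2:\mathbf a\text{ primitive},\ t^2\mid Q(\mathbf a)\},\qquad\rho(t)=\#\cL_t. \]
These lattices have index $t^2$ and correspond to the zeros of $Q$ in $\PP^1(\Z/t^2\Z)$. Every primitive $\x$ with $t^2\mid Q(\x)$ lies in exactly one of them. The successive minima of $\Lambda\in\cL_t$ satisfy $\lambda_1\lambda_2\asymp t^2$ and $1\le\lambda_1\le\lambda_2\le t^2$. In particular,
\begin{equation}\label{eq:round}
\lambda_2\le t^2\le X^{-1/16}H_t\qquad(t\le X^{1/8}).
\end{equation}

The function $\rho$ is multiplicative. By Hensel's lemma, one has $1\le\rho(p^k)\ll1$, and for $p\nmid\Delta$ and $k\ge1$ the value $\rho(p^k)$ is the number of zeros of $Q$ in $\PP^1(\mathbb F_p)$. By the prime ideal theorem, the series $\sum_p(\rho(p)-r)/p$ converges. Consequently,
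\begin{equation}\label{eq:rho}
\rho(t)\ll_\epsilon t^\epsilon,\qquad\rho(pt)\ll\rho(t),\qquad\sum_{t\le T}\rho(t)\ll T(\log2T)^{r-1},\qquad\sum_{t\le T}\frac{\rho(t)}t\ll(\log2T)^r.
\end{equation}

\begin{lemma}\label{lem:content}
In any basis of $\Lambda\in\cL_t$, the form $Q/t^2$ has integer coefficients, and their greatest common divisor is $O(1)$.
\end{lemma}

\begin{proof}
It suffices to consider one basis. Complete $\mathbf a$ to a basis $\mathbf a,\mathbf b$ of $\Z^2$. Then $\mathbf a,t^2\mathbf b$ is a basis of $\Lambda$, and
\[ t^{-2}Q(u\mathbf a+vt^2\mathbf b)=t^{-2}Q(\mathbf a)u^4+(\mathbf b\cdot\nabla Q(\mathbf a))u^3v+\cdots \]
is integral. Its content divides $\mathbf b\cdot\nabla Q(\mathbf a)$ and $\mathbf a\cdot\nabla Q(\mathbf a)=4Q(\mathbf a)$. It therefore divides both partial derivatives of $Q$ at the primitive vector $\mathbf a$, and hence their resultant, which is nonzero.
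\end{proof}

\section{The second moment estimate}\label{sec:second}

In this section we prove Proposition~\ref{prop:second}. We write $T=X^\tau$, fix a small $\epsilon>0$, and assume that $X$ is large. Implied constants may also depend on $K$ and $\epsilon$.

For $i=1,2$, fix $t_i\le T$ and $\Lambda_i\in\cL_{t_i}$. Let $(u_i,v_i)$ be the coordinates of $\x_i\in\Lambda_i$ in a reduced basis. By \eqref{eq:round}, the condition $|\x_i|\le KH_{t_i}$ implies $|u_i|\le U_i$ and $|v_i|\le U_i'$, where
\begin{equation}\label{eq:box}
1\le U_i,U_i'\ll H_T,\qquad U_iU_i'\ll X^{1/2}/t_i.
\end{equation}
Write $\s=(u_1,v_1,u_2,v_2)$, $G_i(u_i,v_i)=Q(\x_i)/t_i^2$ and $G=G_1-G_2$. The quartic surface $V\subset\PP^3$ defined by $G=0$ is smooth, and so is its reduction modulo any prime $p\nmid\Delta t_1t_2$. Let $\cP$ be the set of $\s\in\Z^4$ with $G(\s)=0$ for which both $\x_i$ are primitive and satisfy $|\x_i|\le KH_{t_i}$. These vectors $\s$ are primitive. We set
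\[ D_0=X^{3/16}(t_1t_2)^{-1/4}, \]
and fix a prime $\ell\ll\log X$ not dividing $\Delta t_1t_2$.

\begin{lemma}\label{lem:aux}
There is a constant $C=C(E,K,\epsilon)\ge4$ with the following property. Let $q=\ell^j\le X$ with $j\ge0$, and let $D\ge\max\{C,X^\epsilon D_0/q\}$ be an integer. Then the points of $\cP$ with a given image in $\PP^3(\Z/q\Z)$ are all zeros of one form of degree $D$ that is not divisible by $G$.
\end{lemma}

\begin{proof}
Put $M=\binom{D+3}3$, $M'=\binom{D-1}3$ and $N=M-M'=2D^2+2$. Let $g\ll1$ be the content of $G$. By Gauss's lemma, $\Z[\s]_D/(G/g)\Z[\s]_{D-4}$ is free of rank $N$. Let $\phi_1,\dots,\phi_N$ represent a basis. If the conclusion fails, there are points $\s_1,\dots,\s_N\in\cP$ in the given class such that the integer
\[ \Phi=\det(\phi_i(\s_k))_{i,k} \]
is nonzero.

We first bound $\Phi$ from above. In the real coordinates $\y=(\x_1/H_{t_1},\x_2/H_{t_2})$, we have $G=X\Psi$ with $\Psi=Q(y_1,y_2)-Q(y_3,y_4)$. The matrix expressing $\s$ in terms of $\y$ has determinant $\pm\beta$, where $\beta=X/(t_1t_2)$. Thus $\Z[\s]_D$ has covolume $\beta^{DM/4}$ with respect to the monomials in $\y$. Likewise, $(G/g)\Z[\s]_{D-4}$ has covolume $(X/g)^{M'}\beta^{(D-4)M'/4}$ with respect to the products of $\Psi$ by monomials.

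The leading term of $\Psi$ in lexicographic order is $y_1^3y_2$. Let $\psi_1,\dots,\psi_N$ be the monomials of degree $D$ not divisible by it. Together with the above products, they form a basis of $\R[\y]_D$ which is unitriangular with respect to the monomial basis. Modulo $\Psi$, the matrix expressing the $\phi_i$ in terms of the $\psi_i$ therefore has determinant equal, up to sign, to the quotient of the two covolumes, namely $\beta^{DN/4}(g/t_1t_2)^{M'}$. Since $|\psi_i|\le K^D$ on $\cP$, we get
\[ |\Phi|\le N!\,K^{DN}\beta^{DN/4}\left(\frac g{t_1t_2}\right)^{M'}. \]
As $DN/4=D^3/2+O(D)$ and $M'=D^3/6+O(D^2)$, this gives
\begin{equation}\label{eq:detupper}
\log|\Phi|\le\tfrac83D^3\log D_0+O(D^3+D^2\log X).
\end{equation}

We now bound $\Phi$ from below. Let $p\nmid\Delta t_1t_2$, and suppose that $n$ of the points $\s_k$ have the same image in $V(\Z/p^h\Z)$, with $h\ge1$. By the implicit function theorem, after scaling by $p$-adic units these points are given by fixed power series over $\Z_p$, evaluated at two parameters in $p^h\Z_p$. Expanding in these parameters shows that every $n\times n$ minor formed from the corresponding columns is divisible by $p^{ha(n)}$, where $a(n)$ is the least total degree of $n$ distinct monomials in two variables. When these monomials are ordered by degree, the $m$-th has degree at least $\sqrt{2m}-2$, so
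\[ a(n)\ge\tfrac{2\sqrt2}3n^{3/2}-2n. \]
The prime $\ell$ thus contributes at least $\frac83D^3\log q-O(D^2\log X)$ to $\log|\Phi|$.

For $p\nmid\ell\Delta t_1t_2$, we sort the columns according to their image in $V(\mathbb F_p)$, a set of cardinality $p^2+O(p^{3/2})$ by the Lang--Weil estimate. Laplace expansion and H\"older's inequality give
\[ v_p(\Phi)\ge\frac{2\sqrt2}3\,\frac{N^{3/2}}{(\#V(\mathbb F_p))^{1/2}}-2N\ge\frac{8D^3}{3p}-O\left(\frac{D^3}{p^{3/2}}+D^2\right). \]
We multiply by $\log p$ and sum over $p\le D$. The omitted primes contribute $O(\log\log X)$ to $\sum(\log p)/p$, whence
\[ \log|\Phi|\ge\tfrac83D^3\log(qD)-O(D^3\log\log X+D^2\log X). \]
Comparing with \eqref{eq:detupper}, we find
\[ \epsilon\log X\le\log(qD/D_0)\le O\left(\log\log X+D^{-1}\log X\right), \]
which is false if $C$ and $X$ are large enough.
\end{proof}

The next step is Salberger's comparison of auxiliary curves along a chain of moduli \cite{Sal}.

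\begin{lemma}\label{lem:cover}
All but $O(X^{3\epsilon}D_0^2)$ points of $\cP$ lie on a union of $O(X^\epsilon D_0)$ irreducible curves of $V_{\overline\Q}$, each of degree $O(1)$.
\end{lemma}

\begin{proof}
Let $J$ be minimal with $\ell^J\ge X^\epsilon D_0$. For $0\le j\le J$, the set $V(\Z/\ell^j\Z)$ has $O(\ell^{2j})$ elements. For each such element $\zeta$, Lemma~\ref{lem:aux} provides a form of degree
\[ D_j\ll1+X^\epsilon D_0\ell^{-j}\ll X^\epsilon D_0\ell^{1-j}. \]
It cuts out a curve $C_\zeta\subset V$ of degree at most $4D_j$, containing all points of $\cP$ that reduce to $\zeta$. For $j=0$ there is a single such curve, and it has $O(X^\epsilon D_0)$ irreducible components.

Let $\s\in\cP$ have reductions $\zeta_0,\dots,\zeta_J$, and let $\Gamma$ be a component of $C_{\zeta_0}$ through $\s$. If $\Gamma\subset C_{\zeta_J}$, then $\Gamma$ has degree $O(1)$. Otherwise, there is $j\ge1$ such that $\Gamma$ is a component of $C_{\zeta_{j-1}}$ but not of $C_{\zeta_j}$. For given $j$ and $\zeta_j$, B\'ezout's theorem leaves $O(D_{j-1}D_j)$ possibilities for $\s$. The number of points of this second kind is therefore
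\[ \ll\sum_{1\le j\le J}\ell^{2j}D_{j-1}D_j\ll J\ell^3X^{2\epsilon}D_0^2\ll X^{3\epsilon}D_0^2.\qedhere \]
\end{proof}

To count points on these curves, we use two bounds of Heath-Brown \cite[Theorem~3, Corollary~1 and Theorem~5]{HB}, in which the constants depend only on $e$ and $\epsilon$.
\begin{enumerate}
\item[(a)] An irreducible form of degree $e$ in $\overline\Q[w_1,w_2,w_3]$ in which $w_3^e$ occurs has $O((B_1B_2)^{1/e}(B_1B_2B_3)^\epsilon)$ primitive zeros with $|w_i|\le B_i$, where $B_i\ge1$.
\item[(b)] An irreducible curve of degree $e$ in $\PP^3_{\overline\Q}$ has $O(H^{2/e+\epsilon})$ rational points of height at most $H$.
\end{enumerate}
Let $Y_i$ be the line $u_i=v_i=0$. It meets $V$ in four points.

\begin{lemma}\label{lem:curves}
Let $\Gamma\subset V_{\overline\Q}$ be an irreducible curve of degree $e$, with $2\le e\ll1$.
\begin{enumerate}
\item If $\Gamma$ does not meet $Y_i$, it contains $O(X^\epsilon(X^{1/2}/t_i)^{1/e})$ points of $\cP$.
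\item If $\Gamma$ meets both $Y_1$ and $Y_2$, it does not lie in a plane. In particular, $e\ge3$.
\item The surface $V$ contains $O(1)$ irreducible conics, and $O(1)$ irreducible curves of degree $3$ or $4$ meeting both $Y_1$ and $Y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $i=1$. The map $(u_1:v_1)$ has degree $e$ on $\Gamma$. By the primitive element theorem, there is an integer $k=O(1)$ such that $(u_1:v_1:u_2+kv_2)$ maps $\Gamma$ birationally onto a plane curve of degree $e$. Each fibre of this map has at most $e$ points. The image avoids $(0:0:1)$, so (a) applies, and \eqref{eq:box} gives the claim.

(2) Suppose that $\Gamma$ lies in a plane $\Pi$ and contains points $P_1\in Y_1$ and $P_2\in Y_2$. Both $G_1$ and $G_2$ vanish on the line $P_1P_2$, which thus lies in $V\cap\Pi$. So $V\cap\Pi$ is singular at $P_1$, and $\Pi$ is the tangent plane there. This plane is defined by a linear factor of $G_2$. It therefore meets $V$ in the four lines given by $G_1=0$, contradicting $e\ge2$.

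(3) By (2) and Castelnuovo's bound, all these curves have arithmetic genus $0$ or $1$. Since $V$ is a K3 surface, they satisfy $\Gamma^2\in\{-2,0\}$, with $\Gamma^2=-2$ for conics. By the Hodge index theorem, they lie in finitely many numerical classes. A class of square $-2$ contains at most one irreducible curve. Distinct irreducible curves in a class of square $0$ are disjoint, so at most four of them meet $Y_1$. These bounds are uniform, because the triple $(V,Y_1,Y_2)$ is independent of $t_i$ and $\Lambda_i$ up to a projective transformation over $\overline\Q$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $\x_i\in\cN_\nu(\tau,K;X)\cap\Lambda_i$ satisfy $t(\x_i)=t_i$ and $d(\x_1)=d(\x_2)=d$. If the corresponding point $\s$ lies on a line of $V_{\overline\Q}$, then $\x_1$ and $\x_2$ are equivalent.
\end{lemma}

\begin{proof}
Parametrise the line as $(M_1\mathbf w,M_2\mathbf w)$ in the coordinates $(\x_1,\x_2)$, where $M_1$ and $M_2$ are $2\times2$ matrices with no common kernel. Then $t_2^2\,Q\circ M_1=t_1^2\,Q\circ M_2\ne0$. If one of the matrices were singular, this form would be the fourth power of a linear form, and the other matrix would be singular with the same kernel. Hence both are invertible, and $\gamma=M_2M_1^{-1}$ satisfies
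\[ \x_2=\gamma\x_1,\qquad Q\circ\gamma=(t_2/t_1)^2Q. \]
The class of $\gamma$ lies in the finite subgroup of $\mathrm{PGL}_2(\overline\Q)$ that permutes the zeros of $Q$. An element outside $\mathrm{PGL}_2(\Q)$ sends at most two rational points to rational points. Since $Q(\x_1)\ge X/K$ and $X$ is large, the class of $\gamma$ must be rational. The relation $\x_2=\gamma\x_1$ then shows that $\gamma$ itself is rational.

Now view $E_d$ as the curve $dt^2=Q(\x)$ in $\PP(1,1,2)$. The map $(\x,t)\mapsto(\gamma\x,tt_2/t_1)$ is an automorphism of this curve over $\Q$. It preserves the set $\{t=0\}=E_d[2]$, so it has the form $P\mapsto\pm P+P_0$ with $P_0\in E_d(\Q)[2]$. It sends $P(\x_1)$ to $P(\x_2)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
By Lemma~\ref{lem:lines}, each pair to be counted gives, for some $t_i\le T$ and $\Lambda_i\in\cL_{t_i}$, a point of $\cP$ lying on no line of $V$. We apply Lemma~\ref{lem:cover}. We use Lemma~\ref{lem:curves}(1) for the curves that avoid $Y_1$ or $Y_2$, and (b) for the others. In view of parts (2) and (3) of Lemma~\ref{lem:curves}, the number of these points is
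\[ \ll X^{3\epsilon}\Biggl(D_0^2+\sum_{i=1}^2\biggl\{\Bigl(\frac{X^{1/2}}{t_i}\Bigr)^{1/2}+D_0\Bigl(\frac{X^{1/2}}{t_i}\Bigr)^{1/3}\biggr\}+H_T^{2/3}+D_0H_T^{2/5}\Biggr). \]
Summing over $\Lambda_1$, $\Lambda_2$ and $t_1,t_2\le T$, we obtain
\[ \ll X^{4\epsilon}\bigl(X^{3/8}T+X^{1/4}T^{3/2}+X^{17/48}T^{7/6}+X^{1/6}T^{7/3}+X^{23/80}T^{17/10}\bigr). \]
At $T=X^{1/8}$, the five terms in brackets have exponents $1/2$, $7/16$, $1/2$, $11/24$ and $1/2$. Since $\tau<1/8$, the result follows on taking $\epsilon$ small enough.
\end{proof}

\section{The square-free sieve}\label{sec:sieve}

In this section we prove Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\subsection{Preliminary results}

By \cite[Lemma~1(vii)]{HB}, if $\Lambda\in\cL_t$ and $\mathcal C$ is a parallelogram or a disc centred at the origin, then
\begin{equation}\label{eq:primitive}
\#\{\x\in\Lambda\cap\mathcal C:\x\text{ primitive}\}\ll1+\vol(\mathcal C)/t^2.
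\end{equation}

\begin{lemma}\label{lem:fixedd}
For each square-free $1\le d\le X$, there are $O_\epsilon(X^\epsilon)$ primitive vectors $\x$ with $|\x|\le X$, $Q(\x)>0$ and $d(\x)=d$.
\end{lemma}

\begin{proof}
Put $u=\log3d$. A $2$-descent over $\Q(E[2])$ bounds the rank of $E_d(\Q)$ linearly in the number of prime factors of $2d$, so this rank is $O(u/\log u)$. Nontorsion points satisfy $\hat h\gg u$. For large $d$ this follows from \eqref{eq:height} and $d(\x)\ll|\x|^4$, and for bounded $d$ from Northcott's theorem. The torsion subgroup has bounded order. By a packing argument in the Mordell--Weil lattice, the number of points with $\hat h\ll\log X$ is therefore
\[ \ll\bigl(2+(\log X)/u\bigr)^{O(u/\log u)}\ll_\epsilon X^\epsilon.\qedhere \]
\end{proof}

For $k\ge0$ and $c\in\Q_p^\times/\Q_p^{\times2}$, represented as in Section~\ref{sec:intro}, let $\sigma_p(k,c)$ be the measure of
\[ \{\x\in\Z_p^2\setminus p\Z_p^2:Q(\x)\in p^{2k}c\,\Z_p^{\times2}\}. \]
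We put $\beta_p(c)=\sum_{k\ge0}p^k\sigma_p(k,c)$ and $\beta_p=\sum_c\beta_p(c)$. The next identity explains the weights in \eqref{eq:W}.

\begin{lemma}\label{lem:local}
One has $\beta_p(c)=\frac12(1-1/p)m_p(c)$.
\end{lemma}

\begin{proof}
By definition, $\beta_p(c)$ is the integral of $|c/Q(\x)|_p^{1/2}$ over those $\x\in\Z_p^2\setminus p\Z_p^2$ with $Q(\x)\in c\,\Q_p^{\times2}$. We substitute $\x=(uz,z)$. For fixed $u$, the condition $\x\in\Z_p^2\setminus p\Z_p^2$ prescribes the value of $|z|_p$, and the integral of $\mathrm dz/|z|_p$ is then $1-1/p$. Hence
\[ \beta_p(c)=\Bigl(1-\frac1p\Bigr)\int_{Q(u,1)\in c\,\Q_p^{\times2}}\Bigl|\frac c{Q(u,1)}\Bigr|_p^{1/2}\mathrm du. \]
Each such $u$ is the abscissa of two points $(u,\pm y)$ of $E_c(\Q_p)$, and the integrand is $1/|y|_p$.
\end{proof}

For $p\nmid\Delta$, the terms of $\beta_p$ with $k=0$, $k=1$ and $k\ge2$ contribute $1+O(p^{-2})$, $\rho(p)/p+O(p^{-2})$ and $O(p^{-2})$ respectively. Therefore the product
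\begin{equation}\label{eq:S}
\mathfrak S=\frac1{r!}\prod_p\Bigl(1-\frac1p\Bigr)^r\beta_p,
\end{equation}
taken over the primes in increasing order, converges to a positive number.

\subsection{Sieving by small primes}

Fix $\nu$ and $Z\ge|\Delta|$, and let $\Lambda\in\cL_t$. We call $\x\in\Lambda$ \emph{admissible} if
\[ \x\notin p\Z^2\ \text{ and }\ p^2\nmid Q(\x)/t^2\ \text{ for all }p\le Z,\qquad\text{and}\qquad-\prod_{p\mid N_E}\varepsilon_p(Q(\x))=\nu. \]
By Lemma~\ref{lem:content}, the admissible vectors form a union of cosets of $M\Lambda$, where $M=4\prod_{p\le Z}p^2$ does not depend on $t$. Let $\theta(\Lambda)$ be their density in $\Z^2$.

Let $\mathcal A\subset\R^2$ be a fixed bounded semi-algebraic set, and suppose that $\lambda_2(\Lambda)\le H_t$. Tiling the plane by fundamental cells of $M\Lambda$ of diameter $O_Z(\lambda_2)$, we find that the number of admissible vectors in $H_t\mathcal A$ is
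\begin{equation}\label{eq:count}
X^{1/2}t\,\theta(\Lambda)\vol(\mathcal A)+O_{\mathcal A,Z}\left(\frac{X^{1/2}}t\cdot\frac{\lambda_2(\Lambda)}{H_t}\right).
\end{equation}

\begin{lemma}\label{lem:mean}
There are constants $\mathfrak S_Z$, tending to $\mathfrak S$ as $Z\to\infty$, such that for fixed $Z$ and $T\to\infty$,
\[ \sum_{t\le T}t\sum_{\Lambda\in\cL_t}\theta(\Lambda)=(\delta_\nu\mathfrak S_Z+o(1))(\log T)^r. \]
\end{lemma}

\begin{proof}
Let $t_0$ be the largest divisor of $t$ with no prime factor up to $Z$. By the Chinese remainder theorem,
\[ \sum_{\Lambda\in\cL_t}\theta(\Lambda)=\frac{\rho(t_0)}{t_0^2}\sum_{(c_p)}\prod_{p\le Z}\sigma_p(v_p(t),c_p), \]
where the sum runs over the tuples $(c_p)_{p\le Z}$ with $-\prod_{p\mid N_E}\varepsilon_p(c_p)=\nu$. By Lemma~\ref{lem:local} and \eqref{eq:W},
\[ \sum_{(c_p)}\prod_{p\le Z}\beta_p(c_p)=\delta_\nu\prod_{p\le Z}\beta_p. \]
Hence, as $s\to0^+$,
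\[ \sum_{t\ge1}t^{1-s}\sum_{\Lambda\in\cL_t}\theta(\Lambda)=\Bigl(\delta_\nu\prod_{p\le Z}\beta_p+o(1)\Bigr)\prod_{p>Z}\Bigl(1+\frac{\rho(p)}{p^{1+s}-1}\Bigr)=\frac{r!\,\delta_\nu\mathfrak S_Z+o(1)}{s^r}. \]
Here we have compared the last product with $\zeta(1+s)^r$, and $\mathfrak S_Z$ is obtained from \eqref{eq:S} by replacing $\beta_p$ with $1+\rho(p)/(p-1)$ for $p>Z$. Clearly $\mathfrak S_Z\to\mathfrak S$. The coefficients of the series are nonnegative, so Karamata's Tauberian theorem completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Implied constants may depend on $K$. Consider the triples $(t,\Lambda,\x)$ with $t\le X^\tau$, $\Lambda\in\cL_t$, and $\x\in\Lambda\cap H_t\cR_K$ admissible. By \eqref{eq:round}, \eqref{eq:count} and Lemma~\ref{lem:mean}, their number is
\[ \bigl(\delta_\nu\mathfrak S_Z\vol(\cR_K)\tau^r+o(1)\bigr)X^{1/2}(\log X)^r. \]
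If $\x$ is primitive and $Q(\x)/t^2$ is square-free, then $\x$ determines the triple, and $\x\in\cN_\nu(\tau,K;X)$ by \eqref{eq:root}. Every other triple falls into one of the following four cases, for some prime $p>Z$.

\emph{Case 1: $\x\in p\Z^2$ and $p\nmid t$.} Then $p\le KH_t$, and $\x/p$ is a nonzero vector of $\Lambda$. A disc of radius $R$ centred at the origin contains $O(R^2/t^2+R/\lambda_1)$ nonzero vectors of $\Lambda$. By \eqref{eq:round}, each lattice therefore contributes
\[ \ll\sum_{Z<p\le KH_t}\Bigl(\frac{H_t^2}{p^2t^2}+\frac{H_t}{p\lambda_1}\Bigr)\ll\frac{X^{1/2}}t\Bigl(\frac1Z+\frac{\log X}{X^{1/16}}\Bigr). \]

\emph{Case 2: $\x\in p\Z^2$ and $p\mid t$.} The lattice $\Lambda\cap p\Z^2$ has index $pt^2$ in $\Z^2$ and contains $t^2\Z^2$. Since $t^2\le H_t$, it has $O(X^{1/2}/(pt))$ vectors in $H_t\cR_K$. By \eqref{eq:rho}, the sum over $p>Z$, over $t$ divisible by $p$ and over $\Lambda$ is $O(Z^{-1}X^{1/2}(\log X)^r)$.

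\emph{Case 3: $\x$ is primitive, $p^2t^2\mid Q(\x)$ and $p\le X^{1/3}$.} Then $t$ and $\x$ determine $\Lambda$, and $\x$ lies in a lattice of $\cL_{pt}$. By \eqref{eq:primitive} and \eqref{eq:rho}, the contribution is
\[ \ll\sum_{t\le X^\tau}\rho(t)\sum_{Z<p\le X^{1/3}}\Bigl(1+\frac{X^{1/2}}{p^2t}\Bigr)\ll\Bigl(X^{11/24}+\frac{X^{1/2}}Z\Bigr)(\log X)^r. \]

\emph{Case 4: $\x$ is primitive, $p^2t^2\mid Q(\x)$ and $p>X^{1/3}$.} Then $d(\x)\le X/p^2\le X^{1/3}$ and $t\mid t(\x)$. By Lemma~\ref{lem:fixedd} and the divisor bound, there are $O_\epsilon(X^{1/3+\epsilon})$ such triples.

In total, these cases account for $(O(1/Z)+o(1))X^{1/2}(\log X)^r$ triples. We let $X\to\infty$ and then $Z\to\infty$.
\end{proof}

\subsection{Discarding skew lattices}

For $t$ close to $X^{1/2}$, the bound \eqref{eq:round} is no longer available. Lattices with $\lambda_2$ much smaller than $H_t$ are handled by \eqref{eq:count}, and those with $\lambda_2$ much larger than $H_t$ contain very few primitive vectors of the relevant size. We show that the remaining lattices are rare. The argument is modelled on the classical proof that a set of integers, none of which divides another, has logarithmic density zero.

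\begin{lemma}\label{lem:skew}
Fix $L\ge2$ and $\epsilon\in(0,1/2)$. Let $\mathcal B$ be the set of pairs $(t,\Lambda)$ with $t\le X^{1/2-\epsilon}$, $\Lambda\in\cL_t$ and $H_t/L\le\lambda_2(\Lambda)\le LH_t$. Then, for large $X$,
\[ \sum_{(t,\Lambda)\in\mathcal B}\frac1t\ll_{L,\epsilon}\frac{(\log X)^r}{\log\log X}. \]
\end{lemma}

\begin{proof}
Implied constants may depend on $L$ and $\epsilon$. Let $(t,\Lambda)\in\mathcal B$, and let $p\le X^{\epsilon/3}$ be a prime not dividing $t$. Put $t'=pt$ and
\[ \Lambda'=\{(x,z)\in\Lambda:p^2\mid z\}\in\cL_{t'}. \]
Since $\Lambda=\Lambda'+t^2\Z^2$, the pair $(t,\Lambda)$ is determined by $(t',\Lambda')$ and $p$.

Let $\mathbf v$ be a shortest nonzero vector of $\Lambda$, and let $p^j$ be its order in $\Lambda/\Lambda'$, so that $j\in\{0,1,2\}$. We have $\lambda_1(\Lambda)/\lambda_2(\Lambda)\asymp t^2/H_t^2\le X^{-\epsilon}$, and so $p^2\lambda_1(\Lambda)<\lambda_2(\Lambda)$. Every vector of $\Lambda$ shorter than $\lambda_2(\Lambda)$ is a multiple of $\mathbf v$. It follows that $\lambda_1(\Lambda')=p^j\lambda_1(\Lambda)$, whence
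\[ \lambda_2(\Lambda')\asymp p^{2-j}\lambda_2(\Lambda)\asymp p^{3/2-j}H_{t'}. \]
The exponent $3/2-j$ is never zero. Given $(t',\Lambda')$, the prime $p$ is thus a divisor of $t'$ lying in one of three intervals of the form $[Y,CY]$, where $C\ll1$. Let $n(t')$ be the number of pairs of primes $p_1<p_2\le Cp_1$ with $p_1p_2\mid t'$. There are then at most $3(1+n(t'))$ possibilities for $p$.

For each $t\le X$, the sum of $1/p$ over the primes $p\le X^{\epsilon/3}$ not dividing $t$ is $\gg\log\log X$. Using \eqref{eq:rho}, we conclude that
\[ \log\log X\sum_{(t,\Lambda)\in\mathcal B}\frac1t\ll\sum_{t'\le X}\frac{\rho(t')(1+n(t'))}{t'}\ll(\log X)^r\Bigl(1+\sum_{p_1<p_2\le Cp_1}\frac1{p_1p_2}\Bigr). \]
The last sum is $\ll\sum_p1/(p\log p)\ll1$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $T=X^{4\alpha}\le X^{1/2}$. Let $\x$ be counted by $S_\nu(\alpha;X)$, and write $d=d(\x)$ and $t=t(\x)$. By \eqref{eq:height}, we have $|\x|\ll d^{1/4+2\alpha}\le H_T$. Also $dt^2\ll|\x|^4\ll d^{1+8\alpha}$, so $t\le C_0T$ for some constant $C_0$. By \eqref{eq:root}, $\x$ is an admissible vector of a lattice $\Lambda\in\cL_t$, and it lies in $H_t\cR$.

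We first remove the cusps of $\cR$. Since $Q$ has no repeated factor, for $R\ge1$ the set $\{\y\in\cR:R\le|\y|\le2R\}$ is covered by $O(1)$ parallelograms of area $O(R^{-2})$ centred at the origin. Let $K\ge1$. By \eqref{eq:primitive} and a dyadic decomposition, each lattice contains
\begin{equation}\label{eq:cusp}
\ll\frac{X^{1/2}}{K^2t}+\log\frac{2C_0T}t
\end{equation}
of our vectors with $|\x|>KH_t$. By \eqref{eq:rho}, we have
\[ \sum_{t\le C_0T}\rho(t)\log\frac{2C_0T}t\ll T(\log X)^{r-1}\le X^{1/2}(\log X)^{r-1}. \]
So these vectors contribute $(O(K^{-2})+o(1))X^{1/2}(\log X)^r$.

Fix $\epsilon\in(0,4\alpha)$. We apply \eqref{eq:cusp} with $K=1$, and \eqref{eq:primitive} to the disc of radius $H_t$. By \eqref{eq:rho} and partial summation, the range $X^{4\alpha-\epsilon}<t\le C_0T$ then contributes $(O(\epsilon)+o(1))X^{1/2}(\log X)^r$.

It remains to count the vectors with $t\le X^{4\alpha-\epsilon}$ and $\x\in H_t\mathcal A$, where $\mathcal A=\{\y\in\cR:|\y|\le K\}$. Fix $L\ge2K$. If $\lambda_2(\Lambda)>LH_t$, then $\Lambda\cap H_t\mathcal A$ has at most two primitive vectors, and these lattices contribute $o(X^{1/2})$ in total. If $H_t/L\le\lambda_2(\Lambda)\le LH_t$, it has $O_K(X^{1/2}/t)$ primitive vectors by \eqref{eq:primitive}. By Lemma~\ref{lem:skew}, these lattices contribute $o(X^{1/2}(\log X)^r)$. For the other lattices we use \eqref{eq:count} and Lemma~\ref{lem:mean}. Altogether,
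\[ \limsup_{X\to\infty}\frac{S_\nu(\alpha;X)}{X^{1/2}(\log X)^r}\le\delta_\nu\mathfrak S_Z\vol(\cR)(4\alpha)^r+O_{K,Z}(L^{-1})+O(K^{-2}+\epsilon). \]
We let $L\to\infty$, and then $K,Z\to\infty$ and $\epsilon\to0$.
\end{proof}

\section{Examples}\label{sec:examples}

We use Rohrlich's formulae for local root numbers at primes $p\ge5$ \cite[Proposition~2]{Roh}. A change of Weierstrass model multiplies all the $m_p(c)$ by the same constant, so $W_p$ can be computed on a model that is minimal at $p$.

\subsection*{Curves with $B=0$}
The map $(x,y)\mapsto(-x,y)$ is an isomorphism from $E_c$ to $E_{-c}$, so $m_2(-c)=m_2(c)$. Since $(-1,-1)_2=-1$, we also have $\varepsilon_2(-c)=-\varepsilon_2(c)$. Hence $2\mid N_E$ and $W(E)=0$.

\subsection*{Multiplicative reduction}
Suppose that $E$ has type $\mathrm I_n$ at $p\ge5$, with $n$ odd. The volume of $E_c(\Q_p)$ for a minimal differential is the Tamagawa number times the number of smooth points of the reduction, divided by $p$. The two unit classes $c$ give the split twist, with $m_p(c)=n(p-1)/p$ and $\varepsilon_p(c)=-1$, and the nonsplit twist, with $m_p(c)=(p+1)/p$ and $\varepsilon_p(c)=1$.

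The two other classes give curves of type $\mathrm I_n^*$, for which $\varepsilon_p(c)=1$. By Tate's algorithm, one has Tamagawa number $2$ and the other $4$. The differential $\mathrm dx/(cy)$ is minimal for them, so their weights are $2/p$ and $4/p$. Therefore
\[ W_p=\frac{p+7-n(p-1)}{p+7+n(p-1)}. \]
The curves $X_0(11)$ and $X_1(11)$ have conductor $11$, with $n=5$ and $n=1$ respectively. This gives $W(E)=8/17$ and $W(E)=-2/7$. In particular, $W(E)$ is not an isogeny invariant.

\subsection*{Constant root number}
The curve $y^2=x^3-91x+182$ has the model $y^2+xy=x^3+2x^2-4x-1$, of discriminant $91^2$. Let $p\in\{7,13\}$. If $c$ is a unit, then $E_c$ has type II and local root number $\bigl(\frac{-1}p\bigr)$. Otherwise it has type IV$^*$ and local root number $\bigl(\frac{-3}p\bigr)=1$. In both cases $\varepsilon_p(c)=\bigl(\frac{-1}p\bigr)$, so \eqref{eq:root} gives $\omega(E_d)=\operatorname{sgn}(d)$. Thus $W(E)=1$ for this curve, and $W(E)=-1$ for its twist by $-1$, which is $y^2=x^3-91x-182$.

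\subsection*{The threshold $\alpha=1/8$}
Let $E:y^2=x^3+4x$ and $E':y^2=x^3-x$, for which $r=3$ and $r=4$ respectively. There is a $2$-isogeny $E'_d\to E_d$ over $\Q$, and it doubles canonical heights. For every $\alpha'>0$, the set $\cD(1/8+2\alpha';X)$ attached to $E$ therefore contains the set $\cD(\alpha';X)$ attached to $E'$. By Theorem~\ref{thm:signs}, the latter has $\gg X^{1/2}(\log X)^4$ elements. So the bound $\#\cD(\alpha;X)\ll X^{1/2}(\log X)^r$ fails for $E$ whenever $\alpha>1/8$.

\begin{thebibliography}{BCDT}

\bibitem[BCDT]{BCDT} C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem[CKD]{CKD} L.~Cowland Kellock and V.~Dokchitser, \emph{Root numbers and parity phenomena}, arXiv:2303.07883.

\bibitem[DD09]{DD09} T.~Dokchitser and V.~Dokchitser, \emph{Elliptic curves with all quadratic twists of positive rank}, Acta Arith. \textbf{137} (2009), 193--197.

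\bibitem[DD10]{DD10} T.~Dokchitser and V.~Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. (2) \textbf{172} (2010), 567--596.

\bibitem[Gol]{Gol} D.~Goldfeld, \emph{Conjectures on elliptic curves over quadratic fields}, Number theory, Carbondale 1979, Lecture Notes in Math. 751, Springer, 1979, 108--118.

\bibitem[GM]{GM} F.~Gouv\^ea and B.~Mazur, \emph{The square-free sieve and the rank of elliptic curves}, J. Amer. Math. Soc. \textbf{4} (1991), 1--23.

\bibitem[Gre]{Gre} G.~Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. Oxford Ser. (2) \textbf{43} (1992), 45--65.

\bibitem[HB]{HB} D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--598.

\bibitem[Hel]{Hel} H.~A. Helfgott, \emph{On the behaviour of root numbers in families of elliptic curves}, arXiv:math/0408141.

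\bibitem[Hoo]{Hoo} C.~Hooley, \emph{On the Pellian equation and the class number of indefinite binary quadratic forms}, J. Reine Angew. Math. \textbf{353} (1984), 98--131.

\bibitem[Kol]{Kol} V.~A. Kolyvagin, \emph{Finiteness of $E(\Q)$ and $\mathrm{Sha}(E,\Q)$ for a subclass of Weil curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{52} (1988), 522--540.

\bibitem[LB16]{LB16} P.~Le Boudec, \emph{Height of rational points on quadratic twists of a given elliptic curve}, Bull. Lond. Math. Soc. \textbf{48} (2016), 99--108.

\bibitem[LB18]{LB18} P.~Le Boudec, \emph{Average rank in families of quadratic twists: a geometric point of view}, Math. Ann. \textbf{371} (2018), 695--705.

\bibitem[OAI]{OAI} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves} and \emph{The mean analytic rank of quadratic twists of elliptic curves}, preprints, September 2026, github.com/openai/math.

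\bibitem[Pe1]{Pe1} J.~Petit, \emph{On the number of quadratic twists with a rational point of almost minimal height}, arXiv:2004.02500.

\bibitem[Pe2]{Pe2} J.~Petit, \emph{Average rank of quadratic twists with a rational point of almost minimal height}, arXiv:2011.13195.

\bibitem[Riz]{Riz} O.~G. Rizzo, \emph{Average root numbers in families of elliptic curves}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1597--1603.

\bibitem[Roh]{Roh} D.~E. Rohrlich, \emph{Variation of the root number in families of elliptic curves}, Compositio Math. \textbf{87} (1993), 119--151.

\bibitem[RS]{RS} K.~Rubin and A.~Silverberg, \emph{Ranks of elliptic curves in families of quadratic twists}, Experiment. Math. \textbf{9} (2000), 583--590.

\bibitem[Sal]{Sal} P.~Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. (3) \textbf{126} (2023), 1092--1133.

\bibitem[Smi]{Smi} A.~Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, preprint, 2025.

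\bibitem[Wal]{Wal} M.~N. Walsh, \emph{Bounded rational points on curves}, Int. Math. Res. Not. IMRN (2015), no.~14, 5644--5658.

\end{thebibliography}

\end{document}
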